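\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\ord}{\mathrm{ord}}

\title{Linkedness and ordered cycles in digraphs of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn and Osthus proved that a digraph of order $n\ge 200k^3$ whose in- and outdegrees are all at least $(n+k)/2-1$ is $k$-ordered, and conjectured that a linear bound on $n$ suffices. We prove this conjecture with the asymptotically optimal constant: $n\ge 15k$ suffices for every $k\ge 2$, and $n\ge(3+o(1))k$ suffices as $k\to\infty$. We also find the exact degree threshold for $n\le 5k/2-1$, and determine it up to $o(k)$ for all $n$. The corresponding results for $\ell$-linked digraphs follow.
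\end{abstract}

\maketitle

\section{Introduction}

For a digraph $D$, let $\delta(D)$ be the smallest of all the indegrees and outdegrees in $D$. We call it the \emph{minimum degree} of $D$. All paths and cycles in this paper are directed. A digraph with at least $2\ell$ vertices is \emph{$\ell$-linked} if, for any distinct vertices $x_1,\dots,x_\ell,y_1,\dots,y_\ell$, it has $\ell$ disjoint paths of which the $i$th runs from $x_i$ to $y_i$. Let $\link(n,\ell)$ be the least integer $d$ such that all digraphs of order $n$ and minimum degree at least $d$ are $\ell$-linked.

K\"uhn and Osthus~\cite{KO} showed that $\link(n,\ell)=\lceil n/2\rceil+\ell-1$ for $\ell\ge2$ and $n\ge1600\ell^3$. This settled a conjecture of Manoussakis~\cite{M} for large digraphs. They conjectured in turn that the cubic bound on $n$ can be replaced by a linear one. Our first theorem proves this and describes what happens for smaller $n$.

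\begin{thm}\label{thmlink}
Let $\ell\ge2$.
\begin{itemize}
\item[(i)] If $n\ge16\ell$ then $\link(n,\ell)=\lceil n/2\rceil+\ell-1$.
\item[(ii)] For every $\eps>0$ and all sufficiently large $\ell$, the same holds whenever $n\ge(4+\eps)\ell$.
\item[(iii)] If $3\ell\le n\le 7\ell/2-1$ then $\link(n,\ell)=\lceil(2n+5\ell-6)/4\rceil$. If $2\ell\le n<3\ell$ then $\link(n,\ell)=n-1$.
\item[(iv)] As $\ell\to\infty$, we have $\link(n,\ell)=\max\{n/2+\ell,3\ell\}+o(\ell)$ uniformly for $n\ge7\ell/2-1$.
\end{itemize}
\end{thm}

A digraph with at least $k$ vertices is \emph{$k$-ordered} if any distinct vertices $s_1,\dots,s_k$ appear in this order on some cycle. Let $\ord(n,k)$ be the corresponding minimum degree threshold. The main result of~\cite{KO} is that $\ord(n,k)=\lceil(n+k)/2\rceil-1$ for $k\ge2$ and $n\ge200k^3$, and the conjecture above was made for this result too. The next theorem is equivalent to Theorem~\ref{thmlink} (see Proposition~\ref{propequiv}).

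\begin{thm}\label{thmord}
Let $k\ge2$.
\begin{itemize}
\item[(i)] If $n\ge15k$ then $\ord(n,k)=\lceil(n+k)/2\rceil-1$.
\item[(ii)] For every $\eps>0$ and all sufficiently large $k$, the same holds whenever $n\ge(3+\eps)k$.
\item[(iii)] If $2k\le n\le5k/2-1$ then $\ord(n,k)=\lceil(2n+3k-6)/4\rceil$. If $k\le n<2k$ then $\ord(n,k)=n-1$.
\item[(iv)] As $k\to\infty$, we have $\ord(n,k)=\max\{(n+k)/2,2k\}+o(k)$ uniformly for $n\ge5k/2-1$.
\end{itemize}
\end{thm}

The constant $3$ in (ii) is best possible: by Proposition~\ref{proplower}, the formula in (i) is false whenever $k\ge5$ and $2k\le n\le3k-4$. So the constant $4$ in Theorem~\ref{thmlink}(ii) is best possible as well. In (i), the paths which we find between consecutive vertices $s_i$ have length at most $4$.

The results of~\cite{KO} have been extended in other directions. For $n$ sufficiently large in terms of $k$, K\"uhn, Osthus and Young~\cite{KOY} showed that the ordered cycle can be chosen to be a Hamilton cycle. Ferrara, Jacobson and Pfender~\cite{FJP} found the minimum degree which forces a sufficiently large digraph to contain a subdivision of a given digraph $H$ with prescribed branch vertices. The closest earlier result with a linear bound on $n$ that we know of is due to Cheng, Wang and Yan~\cite{CWY}. If $H$ has $k$ edges, they find spanning subdivisions of this kind, with control over the path lengths, when $\delta(D)\ge n/2+k$ and $n\ge Ck$ for an unspecified constant $C$. This degree condition is sharp for their problem, but exceeds the threshold for linkedness by $1$ and that for $k$-orderedness by about $k/2$.

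For undirected graphs, Kawarabayashi, Kostochka and Yu~\cite{KKY} determined the threshold for $\ell$-linkedness for all $n$. For $3\ell\le n\le4\ell$ it is $(n+5\ell)/3+O(1)$. So by Theorem~\ref{thmlink}, the directed and undirected thresholds can differ by a positive proportion of $n$, although they differ by at most $1$ when $n$ is large.

\section{Further work and open problems}

We do not obtain the exact value of $\ord(n,k)$ for $5k/2-1<n<(3+\eps)k$, and for small $k$ this gap extends to $15k$. We expect that the examples in Section~\ref{secext} and in~\cite{KO} are always extremal.

\begin{conj}
For all $k\ge2$ and $n\ge5k/2-1$,
\[
\ord(n,k)=\max\{\lceil(n+k)/2\rceil-1,\ 2k-2\}.
\]
\end{conj}

It would also be interesting to know whether the result of~\cite{KOY} on Hamilton cycles holds for $n\ge(3+o(1))k$.

\section{Notation and extremal examples}\label{secext}

Note that $\delta(D)\ge|D|-1-r$ if and only if at most $r$ outgoing and at most $r$ incoming edges are missing at each vertex. In terms of $r$, our two problems are the same.

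\begin{prop}\label{propequiv}
If $\ell\ge2$ and $n\ge2\ell$ then $\link(n,\ell)=\ord(n-\ell,\ell)+\ell$.
\end{prop}

\begin{proof}
Let $W$ be a set of size $n-2\ell$. Consider digraphs $D$ on $W\cup\{x_1,y_1,\dots,x_\ell,y_\ell\}$ and $D'$ on $W\cup\{s_1,\dots,s_\ell\}$, and put $s_{\ell+1}:=s_1$. Given one of them, define the other as follows. They agree on $W$. For all $i$ and all $v\in W$, the edges $x_iv$, $vy_i$, $x_iy_i$ lie in $D$ precisely when $s_iv$, $vs_{i+1}$, $s_is_{i+1}$, respectively, lie in $D'$. All other edges of the new digraph are present. Neither construction increases $r$, and the pairs $x_i,y_i$ can be linked in $D$ if and only if $D'$ has a cycle through $s_1,\dots,s_\ell$ in this order.
\end{proof}

It is shown in~\cite[Proposition~4]{KO} that $\ord(n,k)\ge\lceil(n+k)/2\rceil-1$ for all $k\ge2$ and $n\ge2k$. Together with the next proposition, this gives all the lower bounds in Theorem~\ref{thmord}.

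\begin{prop}\label{proplower}
Let $k\ge2$. If $k\le n<2k$ then $\ord(n,k)=n-1$. If $2k\le n\le3k-2$ then $\ord(n,k)\ge d:=\min\{2k-2,\lceil(2n+3k-6)/4\rceil\}$.
\end{prop}

\begin{proof}
Take the complete digraph on $W\cup\{s_1,\dots,s_k\}$, where $|W|=m:=n-k$, and delete all the edges $s_is_{i+1}$, with $s_{k+1}:=s_1$. A cycle through $s_1,\dots,s_k$ in this order needs a vertex of $W$ in each of its $k$ segments. This proves the first assertion.

For the second, let $r:=n-d$. Our assumptions give $0\le2r-2\le m$. Choose disjoint sets $Z_1,Z_2\subseteq W$ of size $r-1$. Choose disjoint sets $I_1,I_2\subseteq[k]$ of size at most $r$ whose union $I$ has size $\min\{k,2r\}$. For $j=1,2$ and $i\in I_j$, delete the edges from $s_i$ to $Z_j$ and those from $Z_{3-j}$ to $s_{i+1}$. The resulting digraph has minimum degree at least $n-1-r=d-1$.

If $i\in I$ and the segment from $s_i$ to $s_{i+1}$ has just one inner vertex, then this vertex lies outside $Z_1\cup Z_2$. So the cycle needs at least $k+|I|-(m-2r+2)$ vertices of $W$. This exceeds $m$, because $r\ge m-k+2$ and $4r\ge2m-k+3$.
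\end{proof}

We will prove the upper bounds in the following setting. Let $G$ be a digraph on a set $W$ of $m$ vertices, let $K$ be a set of $k$ \emph{indices}, and let $A_i,B_i\subseteq W$ for each $i\in K$. For $v\in W$, let $F^+(v)$ be the set of vertices in $W\setminus\{v\}$ which are not outneighbours of $v$, and define $F^-(v)$ in the same way for inneighbours. Put
\[
t^+(v):=|\{i\in K: v\notin B_i\}|,\qquad t^-(v):=|\{i\in K:v\notin A_i\}|.
\]
We call this structure a \emph{$(k,m,r)$-frame} if
\begin{itemize}
\item[(F1)] $|A_i|,|B_i|\ge m-r$ for all $i\in K$, and
\item[(F2)] $|F^+(v)|+t^+(v)\le r$ and $|F^-(v)|+t^-(v)\le r$ for all $v\in W$.
\end{itemize}
Deleting vertices or indices from a frame leaves a frame with the same $r$.

An \emph{$i$-path} is a path in $G$ from $A_i$ to $B_i$, possibly with only one vertex. We regard it as labelled by its index $i$. It is \emph{short} if it has at most three vertices. A \emph{linkage} is a set of disjoint such paths with distinct indices. It is \emph{full} if it has size $k$.

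Suppose that $D$ has order $n$, that $\delta(D)\ge n-1-r$ and that $s_1,\dots,s_k$ are given. We obtain a $(k,n-k,r)$-frame by taking $G:=D-\{s_1,\dots,s_k\}$, letting $A_i$ consist of the outneighbours of $s_i$ in $G$, and letting $B_i$ consist of the inneighbours of $s_{i+1}$ in $G$. A full linkage in this frame yields a cycle through $s_1,\dots,s_k$ in this order.

Finally, for $a,b\in W$ put $N(a,b):=W\setminus(F^+(a)\cup F^-(b))$. If $z\in N(a,b)$ then there is a path from $a$ to $b$ within $\{a,z,b\}$. By (F2),
\begin{equation}\label{eqN}
|N(a,b)|\ge t^+(a)+t^-(b)\qquad\text{whenever }m\ge2r.
\end{equation}
An estimate of this kind is also central to~\cite{KO}.

\section{Proof of Theorem~\ref{thmord}(i)}

If $n\ge15k$ and $\delta(D)\ge(n+k)/2-1$, then we obtain a frame with $m\ge2r$ and $m-r\ge7k$. So it suffices to prove the following lemma for $H=\emptyset$. We will need the general case in Section~\ref{secexact}.

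\begin{lemma}\label{lemlinear}
Consider a $(k,m,r)$-frame with $m\ge2r$. Let $0\le h\le k$ and let $H\subseteq W$ be a set of size $k-h$ such that $|A_i\setminus H|,|B_i\setminus H|\ge7h$ for all $i\in K$. Then $G-H$ contains a linkage consisting of $h$ short paths.
\end{lemma}

\begin{proof}
All paths in this proof are short and avoid $H$. Suppose that the lemma fails, and let $J$ be the set of indices missed by some largest linkage. Then $|J|>|H|$. We first use the alternating tree argument of Haxell~\cite{H}.

\begin{claim}\label{cltree}
There are sets $J\subseteq I\subseteq K$ and $T\subseteq W\setminus H$ with $|T|\le5(|I|-|J|)$ such that $T$ meets every $i$-path with $i\in I$, and some linkage $\cP'$ with index set $K\setminus I$ avoids $T$.
\end{claim}

\noindent
Consider a linkage $\cP$ with index set $K\setminus J$, together with a sequence $Q_1,\dots,Q_s$ of paths (where $s\ge0$) built as follows. Start with $I_0:=J$ and $T_0:=\emptyset$. The path $Q_j$ must avoid $T_{j-1}$ and have its index in $I_{j-1}$. Let $\cP_j$ be the set of paths in $\cP$ which meet $Q_j$. Obtain $I_j$ from $I_{j-1}$ by adding the indices of these paths. Obtain $T_j$ from $T_{j-1}$ by adding their vertices and those of $Q_j$. Note that the sets $\cP_j$ are disjoint. Among the finitely many choices of $\cP,Q_1,\dots,Q_s$, take one for which $(|\cP_1|,\dots,|\cP_s|,\infty)$ is lexicographically smallest.

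Suppose that some $\cP_j$ is empty. The index of $Q_j$ is not in $J$, as $\cP$ is a largest linkage. So it is the index of a path $P\in\cP_{j'}$ with $j'<j$. Replace $P$ by $Q_j$ in $\cP$ and keep only $Q_1,\dots,Q_{j'}$. This leaves $\cP_1,\dots,\cP_{j'-1}$ unchanged and makes $\cP_{j'}$ smaller, a contradiction.

Put $I:=I_s$ and $T:=T_s$. As no $\cP_j$ is empty, $|T|\le\sum_j(3|\cP_j|+2)\le5(|I|-|J|)$. By minimality the sequence cannot be extended, so $T$ meets all paths with index in $I$. The paths of $\cP$ with index outside $I$ avoid $T$. This proves Claim~\ref{cltree}.

\medskip

Let $q:=|I|-|H|$. Then $1\le q\le h$, $|T|\le5(q-1)$ and $|\cP'|=h-q$. Let $U$ be the set of vertices lying neither in $H\cup T$ nor on $\cP'$. For all $i\in I$,
\begin{equation}\label{eqpool}
|A_i\cap U|,|B_i\cap U|\ge7h-5(q-1)-3(h-q)>2q.
\end{equation}

\begin{claim}\label{clmax}
Let $\emptyset\ne I'\subseteq I$, and suppose that $U'\subseteq U$ meets $A_i$ and $B_i$ for all $i\in I'$. Then there are $i\in I'$ and distinct vertices $a\in A_i\cap U'$ and $b\in B_i\cap U'$ with $|N(a,b)|\ge|I'|$.
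\end{claim}

\noindent
Let $x(v)$ be the number of $j\in I'$ with $v\in A_j$. Choose $a\in U'$ with $x(a)$ as large as possible, then $i\in I'$ with $a\in A_i$, and then any $b\in B_i\cap U'$. By Claim~\ref{cltree}, no vertex of $U$ lies in $A_j\cap B_j$ for any $j\in I$. Hence $a\ne b$ and $t^+(a)\ge x(a)$. Moreover, $t^-(b)\ge|I'|-x(b)\ge|I'|-x(a)$. So Claim~\ref{clmax} follows from~\eqref{eqN}.

\medskip

By~\eqref{eqpool} we can apply Claim~\ref{clmax} $q$ times, starting with $I$ and $U$ and each time removing the index and the two vertices just found. Number the resulting triples $(i_j,a_j,b_j)$ in reverse order. Then $|N(a_j,b_j)\setminus H|\ge j$ for $j=1,\dots,q$, so we can choose distinct vertices $z_j\in N(a_j,b_j)\setminus H$. Since $\{a_j,z_j,b_j\}$ contains an $i_j$-path, we have $z_j\in T$. Thus the paths $a_jz_jb_j$ are disjoint from each other and from $\cP'$. Together with $\cP'$ they form a linkage of size $h$, a contradiction.
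\end{proof}

\section{Proof of Theorem~\ref{thmord}(iii)}

Let $2k\le n\le5k/2-1$ and $\delta(D)\ge(2n+3k-6)/4$. Then $m:=n-k$ and $r:=n-1-\delta(D)$ satisfy
\begin{equation}\label{eqsmall}
m\ge k,\qquad 2m\ge4r+k-2,\qquad m\ge3r-1.
\end{equation}
We need no $i$-path if $s_is_{i+1}$ is an edge, so we delete all such indices from our frame. Let $k$ now denote the number of remaining indices. Then~\eqref{eqsmall} still holds, and $|A_i|,|B_i|\ge m-r+1$ for all $i\in K$. We have to find a full linkage.

Let $k-q$ be the size of a largest linkage consisting of one-vertex paths. We may assume that $q\ge1$. Such linkages are matchings in a bipartite graph between $K$ and $W$. So K\"onig's theorem gives $I\subseteq K$ and $Z\subseteq W$ with $|I|+|Z|=m+q$ such that $A_i\cap B_i\cap Z=\emptyset$ for all $i\in I$. Moreover, every largest matching matches $K\setminus I$ into $Z$ and $W\setminus Z$ into $I$. A \emph{defect} of a vertex $v\in Z$ is one of the following:
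\begin{itemize}
\item an edge into or out of $v$ which is missing from $G$;
\item an index $j\notin I$ with $v\notin A_j\cap B_j$;
\item an index $j\in I$ with $v\notin A_j\cup B_j$.
\end{itemize}
Every $j\in I$ contributes at least $1$ to $t^+(v)+t^-(v)$. So by (F2), $v$ has at most $g:=2r-|I|$ defects. As $m\ge k$, we have $Z\ne\emptyset$ and hence $g\ge0$.

Choose a linkage consisting of $k-q$ one-vertex paths and as many two-vertex paths as possible, say $s$. Suppose that $s<q$, and fix a missed index $i$. Let $U$ be the set of unused vertices. Then $U$ and all the two-vertex paths lie in $Z$, while $i$ and the indices of these paths lie in $I$. The sets $A:=A_i\cap Z$ and $B:=B_i\cap Z$ are disjoint, and~\eqref{eqsmall} gives
\begin{equation}\label{eqAB}
|A|,|B|\ge|Z|-r+1=m+q-|I|-r+1\ge g+q.
\end{equation}
Also $|Z\setminus(A\cup B)|\le2r-2-|Z|\le4r-2-m-q\le m-k-q$, whereas $|U|\ge m-k-q+2$. So $U$ contains at least two vertices of $A\cup B$.

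\medskip

\noindent\textbf{Case 1.} \emph{There are vertices $a\in A\cap U$ and $b\in B\cap U$.}

\smallskip

\noindent
Consider any $z\in B$ which does not lie on a two-vertex path. Then either the edge $az$ is missing, or $z$ is a one-vertex path whose index is a defect of $b$. Indeed, otherwise we could add the $i$-path $az$, after replacing $z$ by $b$ if $z$ is in use. So $z$ gives a defect of $a$ or of $b$. The same holds for $z\in A$ by symmetry, and no defect of either vertex arises twice. Thus $2g\ge|A|+|B|-2s$, which contradicts~\eqref{eqAB}.

\medskip

\noindent\textbf{Case 2.} \emph{$U$ meets only one of $A$ and $B$.}

\smallskip

\noindent
By symmetry we may assume that $U$ contains distinct $a,a'\in A$. We cannot substitute $a$ for a vertex of $B$ on any path of our linkage, since $a'$ would remain unused and we would be in Case~1. So the index of each one-vertex path in $B$ is a defect of $a$. Now let $uv$ be a two-vertex path inside $B$, with index $j$. If $a\in A_j$ then $av$ is missing. If $a\in B_j$ then $ua$ is missing. Otherwise $j$ is a defect of $a$. Hence $g\ge|B|-s$, which again contradicts~\eqref{eqAB}. \qed

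\section{Proof of Theorem~\ref{thmord}(iv)}

We first solve a fractional version of the problem. A \emph{fractional linkage} assigns nonnegative values to the $i$-paths, for all $i\in K$, so that the values for each index sum to at most $1$. Its \emph{size} is the sum of all values, and it is \emph{full} if its size is $k$. The \emph{load} of a vertex is the total value of the paths through it.

Consider a frame with $m\ge2r$ and $m-r\ge k$. By~\eqref{eqN} there is an $i$-path for every $i$. Given a weighting $w:W\to[0,\infty)$, let $d_i$ be the least total weight of the vertices of an $i$-path. Let $\lambda$ be the least number such that some full fractional linkage has all loads at most $\lambda$. Linear programming duality gives
\begin{equation}\label{eqdual}
\lambda=\max_{w\ne0}\ \frac{1}{w(W)}\sum_{i\in K}d_i.
\end{equation}

Fix $w$. Let $e_i(v)$ be the minimum of $d_i$ and the weights of all paths from $A_i$ to $v$. For $0\le\rho<d_i$, partition $W$ into
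\[
X_i(\rho):=\{v:e_i(v)\le\rho\},\qquad Y_i(\rho):=\{v:e_i(v)-w(v)>\rho\}
\]
and the set $Z_i(\rho)$ of remaining vertices. As $\rho$ increases, $X_i(\rho)$ grows and $Y_i(\rho)$ shrinks. The following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] There is no edge from $X_i(\rho)$ to $Y_i(\rho)$. Moreover, $X_i(\rho)$ avoids $B_i$ and $Y_i(\rho)$ avoids $A_i$, so both sets have size at most $r$.
\item[(b)] Vertices in $X_i(\rho)$ have weight at most $\rho$, and vertices in $Y_i(\rho)$ have weight less than $d_i-\rho$.
\item[(c)] For each $v$, the set of $\rho$ with $v\in Z_i(\rho)$ is an interval of length at most $w(v)$.
\end{itemize}

The next lemma is the key step. It shows that a small cut for one index forces light paths for several others.

\begin{lemma}\label{lemfrac}
Suppose that $m\ge2r$ and $m-r\ge k$. Let $w$ be a weighting and let $i$ be an index for which $d:=d_i$ is largest. Then
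\[
\sum_{j\in K}d_j\le\int_0^{d}\min\{k,|Z_i(\rho)|\}\,d\rho\le\int_0^d|Z_i(\rho)|\,d\rho\le w(W).
\]
In particular, $\lambda\le1$.
\end{lemma}

\begin{proof}
By (c), only the first inequality needs proof. We omit the subscript $i$.

\begin{claim}\label{clcheap}
Let $h\in[k]$, and suppose that $\rho\le\rho'$ satisfy $|Z(\rho)|,|Z(\rho')|\le k-h$. Then at least $h$ indices $j$ have $d_j\le d-(\rho'-\rho)$.
\end{claim}

\noindent
Write $X,Y$ for the sets at $\rho$ and $X',Y'$ for those at $\rho'$. Both $|X|+|Y|$ and $|X'|+|Y'|$ are at least $m-k+h>r$, so all four sets are nonempty by (a). Any $a\in X$ and $b\in Y'$ satisfy $w(a)+w(b)\le d-(\rho'-\rho)$ by (b). By (a) and (F2) they also satisfy
\begin{equation}\label{eqforward}
t^+(a)\le r-|Y|,\qquad t^-(b)\le r-|X'|.
\end{equation}
Suppose first that we can choose $a$ and $b$ so that $ba$ is an edge. Since $X\subseteq X'$, we have $t^+(a)+t^-(b)\le2r-|X|-|Y|\le k-h$. So at least $h$ indices $j$ have $a\in B_j$ and $b\in A_j$, and $ba$ is a $j$-path for each of them.

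Otherwise there is no edge from $Y'$ to $X$. Then $t^-(a)\le r-|Y'|$ and $t^+(b)\le r-|X|$. Adding these to~\eqref{eqforward} gives
\[
t^+(a)+t^-(a)+t^+(b)+t^-(b)\le4r-2(m-k+h)\le2(k-h).
\]
So one of $a,b$ lies in $A_j\cap B_j$ for at least $h$ indices $j$. This proves Claim~\ref{clcheap}.

\medskip

Let $d_{(h)}$ be the $h$th smallest of the $d_j$. By Claim~\ref{clcheap}, the set of $\rho$ with $|Z(\rho)|\le k-h$ has measure at most $d-d_{(h)}$. Summing over $h\in[k]$ gives $\int_0^d\max\{0,k-|Z(\rho)|\}\,d\rho\le kd-\sum_jd_j$, as required.
\end{proof}

To round fractional linkages we use the following form of the Frankl--R\"odl--Pippenger theorem, due to Kahn~\cite{K}.

\begin{thm}\label{thmkahn}
For all $L\in\mathbb N$ and $\xi>0$ there is $\zeta>0$ with the following property. Let $x$ be a nonnegative function on the edges of a hypergraph whose edges have size at most $L$. Suppose that $\sum_{e\ni v}x(e)\le1$ for every vertex $v$ and that $\sum_{e\ni u,v}x(e)\le\zeta$ for all distinct vertices $u,v$. Then the hypergraph has a matching of size at least $(1-\xi)\sum_ex(e)$.
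\end{thm}

From now on we consider sequences of frames with $k\to\infty$ and $m,r=O(k)$. All asymptotic estimates are uniform over vertices and indices. To ensure the condition on pairs in Theorem~\ref{thmkahn} we average over random subframes, an idea used by Alon et al.~\cite{AFHRRS}.

Put $p:=k^{-1/10}$. An \emph{element} of a frame is a vertex or an index. A \emph{sample} is obtained by keeping each element independently with probability $p$. Suppose that we are given $k^{O(1)}$ sets $S$ of elements and $k^{O(1)}$ sets $E$ of pairs of distinct elements. By the bounded differences inequality, with probability $1-o(1)$ the sample contains $p|S|\pm k^{2/3}$ members of each $S$ and $p^2|E|\pm k^{5/3}$ members of each $E$. We call a sample \emph{typical} if this holds for all the sets whose sizes we need below; each of these is determined by at most two elements of the frame. In particular, a typical sample is a $(k^*,m^*,r^*)$-frame in which $k^*,m^*,r^*$ differ from $pk,pm,pr$ by $o(pk)$.

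An index $i$ is \emph{$\gamma$-rich} if $|A_i\cap B_i|\ge\gamma k$, or if at least $\gamma k$ vertices $a\in A_i$ satisfy $|B_i\setminus F^+(a)|\ge\gamma k$. For fixed $\gamma>0$, the vertex set of a typical sample then contains $\Omega(pk)$ disjoint $i$-paths with at most two vertices, which can be chosen greedily.

\begin{lemma}\label{lemround}
Fix $\gamma,\eta\in(0,1)$. Suppose that all indices are $\gamma$-rich, and that every typical sample has a fractional linkage of size $(1-o(1))pk$ with all loads at most $1-\eta$. Then for large $k$ the frame has a full linkage.
\end{lemma}

\begin{proof}
Generate the sample in two rounds. First put each vertex into a set $R$ with probability $\eta$. Then keep each vertex outside $R$ with probability $p/(1-\eta)$ and each index with probability $p$. We can fix an outcome $R$ of the first round with two properties: for each $i$ it contains $\Omega(k)$ disjoint $i$-paths with at most two vertices, and the second round gives a typical sample with probability $1-o(1)$.

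Associate with each typical sample a fractional linkage as in the statement, and with every other sample the zero function. Let $x$ be $1/p$ times the expectation of this function over the second round. Then $x$ is a fractional linkage in $G-R$ of size $(1-o(1))k$ with all loads at most $1$. The paths involving any two given elements have total value at most $p/(1-\eta)^2=o(1)$.

For fixed $L$, the paths with at least $L$ vertices have total value at most $m/L$. Regard every other path, together with its index, as an edge of a hypergraph on $W\cup K$. Theorem~\ref{thmkahn} gives a linkage in $G-R$ of size at least $(1-o(1))k-m/L$. As $L$ is arbitrary, there is one of size $k-o(k)$. The remaining indices can be linked greedily inside $R$.
\end{proof}

We can now prove Theorem~\ref{thmord}(iv). Fix $0<\eps<1$ and suppose that $\delta(D)\ge\max\{(n+k)/2,2k\}+\eps k$. By part (i) we may assume that $n\le15k$. Our frame then satisfies $m\le14k$, $m-2r\ge2\eps k$ and $m-r\ge(1+\eps)k$. Every index is $\eps$-rich, since $|A_i\cap B_i|\ge m-2r$.

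If we delete any $\lfloor\eps pk/2\rfloor$ vertices from a typical sample, then Lemma~\ref{lemfrac} still applies and gives a full fractional linkage with loads at most $1$. Averaging over all choices of the deleted vertices, we obtain a full fractional linkage of the sample with loads at most $1-\eps/30$. So for large $k$, Lemma~\ref{lemround} yields a full linkage. \qed

\section{Proof of Theorem~\ref{thmord}(ii)}\label{secexact}

In this section we consider sequences of frames with
\begin{equation}\label{eqstar}
2r\le m\le2r+o(k),\qquad r-k=\Omega(k),\qquad m=O(k).
\end{equation}
We show that if Lemma~\ref{lemfrac} is almost tight then the frame has a specific structure, and that in this case we can find a full linkage directly.

Write $S\approx S'$ if $|S\triangle S'|=o(k)$. A \emph{split} is a quadruple $(X,Y,K_1,K_2)$ with $X,Y\subseteq W$ and $K_1,K_2\subseteq K$ such that
\begin{itemize}
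\item[(S1)] $X\cap Y\approx\emptyset$, $K_1\cap K_2\approx\emptyset$, $|K_2|=|K_1|+o(k)$, and both $|X|$ and $|Y|$ equal $r-|K_1|+o(k)$;
\item[(S2)] there are $o(k^2)$ edges between $X$ and $Y$ in either direction;
\item[(S3)] $\sum_{i\in K_1}(|A_i\cap Y|+|B_i\cap X|)+\sum_{i\in K_2}(|A_i\cap X|+|B_i\cap Y|)=o(k^2)$.
\end{itemize}
For vertices $u,v$ put
\[
\sigma(u,v):=\big(F^+(u),\ F^+(v),\ \{j:v\notin B_j\},\ \{j:u\notin B_j\}\big).
\]

\begin{lemma}\label{lemstab}
Assume~\eqref{eqstar}. Suppose that there is a weighting $w$ with $\max_id_i=1$, $w(W)=\Omega(k)$ and $w(W)\le\sum_id_i+o(k)$. Then there are vertices $u,v$ such that $\sigma(u,v)$ is a split.
\end{lemma}

\begin{proof}
Say $d_1=1$. Let $a$ and $b$ be vertices of least weight in $A_1$ and $B_1$ respectively. Lemma~\ref{lemfrac} implies that $\int_0^1\max\{0,|Z_1(\rho)|-k\}\,d\rho=o(k)$. But $Z_1(\rho)$ contains $A_1$ if $\rho<w(a)$, and it contains $B_1$ if $\rho>1-w(b)$. Since $|A_1|,|B_1|\ge k+\Omega(k)$, it follows that $w(a),w(b)=o(1)$.

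\begin{claim}\label{clH}
There are a set $H\subseteq W$ of some size $\kappa\le k$ with $\kappa=\Omega(k)$, and a set $K^*$ of $\kappa-o(k)$ indices, such that $w(W\setminus H)=o(k)$ and $d_j\ge1/2$ for all $j\in K^*$.
\end{claim}

\noindent
Let $K'$ be the set of indices $j$ for which neither $a$ nor $b$ lies in $A_j\cap B_j$. All other indices have $d_j=o(1)$. In the proof of this claim we compute $t^+$ and $t^-$ in the frame with index set $K'$. Put
\[
\kappa:=\min\{|K'|,\ t^+(a)+t^-(b)\},\qquad\Delta:=|K'|-\kappa.
\]
By~\eqref{eqN} we can choose $H\subseteq N(a,b)$ of size $\kappa$. Each vertex of $H$ has weight at least $1-o(1)$. There is also a set $J\subseteq K'$ of $\Delta$ indices $j$ with $a\in B_j$ and $b\in A_j$. If $\Delta>0$ then
\[
|N(b,a)|\ge t^+(b)+t^-(a)\ge2|K'|-\kappa=\kappa+2\Delta.
\]
So some $z\in N(b,a)\setminus H$ has weight at most $w(W\setminus H)/(2\Delta)$, and $d_j\le w(z)+o(1)$ for all $j\in J$. Thus in any case $\sum_{j\in J}d_j\le w(W\setminus H)/2+o(k)$. It follows that
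\[
\kappa+w(W\setminus H)-o(k)\le w(W)\le\sum_{j\in K'\setminus J}d_j+\frac{w(W\setminus H)}2+o(k).
\]
The sum on the right has $\kappa$ terms, each at most $1$. So $w(W\setminus H)=o(k)$, all but $o(k)$ of these terms are at least $1/2$, and $\kappa\ge w(W)-o(k)=\Omega(k)$. This proves Claim~\ref{clH}.

\medskip

By (c), for each $j\in K^*$ there is $\rho_j<1/2$ with $|Z_j(\rho_j)\setminus H|\le2w(W\setminus H)=o(k)$. By averaging, there is a set $L\subseteq W\setminus H$ with $L\approx W\setminus H$ whose vertices each lie in only $o(k)$ of the sets $Z_j(\rho_j)$. Put $X_j:=X_j(\rho_j)\cap L$ and $Y_j:=Y_j(\rho_j)\cap L$. Then $X_j\cup Y_j\approx L$, and so
\begin{equation}\label{eqsum}
|X_j|+|Y_j|=2r-\kappa+o(k).
\end{equation}
Both sets have size at most $r$, so both have size at least $r-\kappa-o(k)=\Omega(k)$.

For $v\in L$, let $x(v)$ and $y(v)$ be the numbers of $j\in K^*$ with $v\in X_j$ and with $v\in Y_j$ respectively. Then $x(v)+y(v)=\kappa-o(k)$. By (a) and (F2),
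\begin{equation}\label{equnion}
x(v)+\Big|\bigcup_{j:\,v\in X_j}Y_j\Big|\le r,\qquad y(v)+\Big|\bigcup_{j:\,v\in Y_j}X_j\Big|\le r.
\end{equation}
Any $u,v\in L$ satisfy $x(v)+y(u)\le\kappa+o(k)$. Indeed, if $v\in X_j$ and $u\in Y_j$ for some $j$, this follows from~\eqref{eqsum} and~\eqref{equnion}. Otherwise $x(v)$ and $y(u)$ count disjoint subsets of $K^*$. Thus $x(v)\le x(u)+o(k)$, and so there is a number $\tau$ with $x(v)=\tau+o(k)$ for all $v\in L$. Now~\eqref{equnion} gives $|Y_j|\le r-\tau+o(k)$ and $|X_j|\le r-\kappa+\tau+o(k)$. By~\eqref{eqsum}, equality holds in both up to $o(k)$.

Consider any $i,j\in K^*$. If $X_i$ meets $X_j$ then~\eqref{equnion} now shows that $Y_i\approx Y_j$. Similarly, if $Y_i$ meets $Y_j$ then $X_i\approx X_j$. So either $X_j\approx X_i$ and $Y_j\approx Y_i$, or both intersections are empty. In the latter case $X_j\approx Y_i$ and $Y_j\approx X_i$.

Fix $i\in K^*$, and let $K_1$ and $K_2$ be the sets of $j\in K^*$ of the first and the second kind. Averaging $x(v)$ over $X_i$ gives $|K_1|=\tau+o(k)$, and averaging over $Y_i$ gives $|K_2|=\tau+o(k)$. Hence $\tau=\kappa/2+o(k)$, and in particular $K_2\ne\emptyset$. By (a), $(X_i,Y_i,K_1,K_2)$ is a split.

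Finally, take any $v\in X_i$. Then $Y_i\subseteq F^+(v)$, and $v\notin B_j$ for at least $x(v)=|K_1|+o(k)$ indices $j\in K_1$. Since $|Y_i|+|K_1|=r+o(k)$, (F2) implies that $F^+(v)\approx Y_i$ and $\{j:v\notin B_j\}\approx K_1$. In the same way, if $i'\in K_2$ and $u\in X_{i'}$ then $F^+(u)\approx X_i$ and $\{j:u\notin B_j\}\approx K_2$. So $\sigma(u,v)$ is a split.
\end{proof}

\begin{lemma}\label{lemsplit}
Assume~\eqref{eqstar}. If there is a split, then for large $k$ there is a full linkage.
\end{lemma}

\begin{proof}
Let $(X,Y,K_1,K_2)$ be a split. We may assume that $X\cap Y$ and $K_1\cap K_2$ are empty. Put $\kappa:=|K_1|+|K_2|$ and $H:=W\setminus(X\cup Y)$. Then $|X|,|Y|=r-\kappa/2+o(k)$ and $|H|=\kappa+o(k)$.

On average over $v\in X$, the sets $Y$ and $K_1$ contribute $r-o(k)$ to $|F^+(v)|+t^+(v)$, while $Y$ and $K_2$ contribute $r-o(k)$ to $|F^-(v)|+t^-(v)$. The analogous statement holds for $v\in Y$. So by (F2), all other contributions add up to $o(k^2)$ when summed over $X\cup Y$. Hence all but $o(k)$ vertices of $H$ and all but $o(k)$ indices are \emph{good} in the following sense.
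\begin{itemize}
\item A good vertex is joined in both directions to all but $o(k)$ vertices of $X\cup Y$.
\item A good index $i\in K_1$ has $A_i\setminus H\approx X$ and $B_i\setminus H\approx Y$. For a good index in $K_2$ the roles of $X$ and $Y$ are exchanged.
\item A good index $i\notin K_1\cup K_2$ has $(A_i\cap B_i)\setminus H\approx X\cup Y$.
\end{itemize}
By (F1), every good $i\in K_1\cup K_2$ satisfies
\begin{equation}\label{eqhalf}
|H\setminus A_i|,\ |H\setminus B_i|\le\kappa/2+o(k).
\end{equation}

Let $K_3$ be the set of good indices outside $K_1\cup K_2$. Choose a set $H_0\subseteq H$ of good vertices with $H_0\approx H$ and $|H_0|\le|K\setminus K_3|$. Then $h:=|K\setminus K_3|-|H_0|=o(k)$. For every $i$, the sets $A_i\setminus H$ and $B_i\setminus H$ have size at least $r-k-o(k)=\Omega(k)$. So we can apply Lemma~\ref{lemlinear} to the frame with index set $K\setminus K_3$, and link $h$ of these indices by short paths avoiding $H_0$.

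Exactly $|H_0|$ indices of $K\setminus K_3$ remain. Take a uniformly random bijection $i\mapsto z_i$ from these to $H_0$. Our $i$-path will consist of $z_i$, preceded by a vertex of $A_i\setminus H$ unless $z_i\in A_i$, and followed by a vertex of $B_i\setminus H$ unless $z_i\in B_i$. For good $i\in K_1$ we will take the preceding vertex from $X$ and the following one from $Y$, and for good $i\in K_2$ the other way round. By~\eqref{eqhalf}, the number of vertices which the good indices require from $X$ has expectation at most $\kappa/2+o(k)$. Its variance is $O(k)$, since it is a sum of at most $|H_0|$ indicator variables with covariances $O(1/|H_0|)$. The same applies to $Y$. So we can fix a bijection for which both numbers are at most $\kappa/2+o(k)$.

Now choose the required vertices greedily, starting with the $o(k)$ indices which are not good. This first stage is possible since each $z_i$ is good and only $o(k)$ vertices are used during or before it. For the good indices there are then always at least $r-\kappa-o(k)>0$ choices. Afterwards at least $2(r-\kappa)-o(k)\ge k-\kappa+\Omega(k)$ vertices of $X\cup Y$ are unused. Since $|K_3|\le k-\kappa$, we can link all the indices in $K_3$ by one-vertex paths.
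\end{proof}

Suppose now that Theorem~\ref{thmord}(ii) fails for some $\eps>0$. By part (i), there is a sequence of counterexamples with $k\to\infty$ and $(3+\eps)k\le n\le15k$. They give frames $\cF$ with $r=\lfloor m/2\rfloor$ which satisfy~\eqref{eqstar} and have no full linkage. We will pass to subsequences without further comment.

\begin{claim}\label{clrich}
There is a constant $\gamma>0$ such that all but $o(k)$ indices are $2\gamma$-rich.
\end{claim}

\noindent
Let $x_i$ be the least integer $x\ge0$ such that $|A_i\cap B_i|\le x$ and at most $x$ vertices $a\in A_i$ have $t^+(a)>x$. By (F1) and (F2) we have $|B_i\setminus F^+(a)|\ge t^+(a)$ for every $a$. So $i$ is $(x_i/k)$-rich, and it suffices to show that $x_i=\Omega(k)$ for all but $o(k)$ indices $i$. Put
\[
A_i^*:=\{a\in A_i\setminus B_i:t^+(a)\le x_i\},\qquad J(i):=\{j:|A_i^*\cap A_j^*|\ge m/10\}.
\]
Then $|A_i^*|\ge m/2-2x_i$. Each $a\in A_i^*$ lies in $A_j^*$ for at most $t^+(a)\le x_i$ indices $j$, and so $|J(i)|\le10x_i$.

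Choose $i$ with $x_i$ minimal. We may assume that $x_i=o(k)$. Next choose $i'\notin J(i)$ with $x_{i'}$ minimal. As $|J(i)|=o(k)$, we may again assume that $x_{i'}=o(k)$. Then $|A_i^*\cup A_{i'}^*|\ge9m/10-o(k)$. So every $j\notin J(i)\cup J(i')$ has $|A_j^*|\le3m/10+o(k)$, and hence $x_j\ge m/10-o(k)$. Since $|J(i)\cup J(i')|=o(k)$, this proves Claim~\ref{clrich}.

\medskip

Apply Lemma~\ref{lemlinear}, with $H=\emptyset$, to link the $o(k)$ exceptional indices by short paths. Let $\cF'$ be obtained from $\cF$ by deleting these indices and the vertices of their paths. Then $\cF'$ has no full linkage, and all its indices are $\gamma$-rich.

We \emph{pad} each typical sample of $\cF'$ by adding $o(pk)$ new vertices which are joined in both directions to all other vertices and belong to all the sets $A_i$ and $B_i$. This does not change $r^*$, so we can ensure that the padded samples satisfy~\eqref{eqstar} with their own parameters. For each $\cF'$, let $\lambda^*$ be the largest value of $\lambda$ among its padded typical samples. Lemma~\ref{lemfrac} gives $\lambda^*\le1$.

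\medskip

\noindent\textbf{Case 1.} \emph{$\lambda^*\le1-\eta$ for some fixed $\eta>0$.}

\smallskip

\noindent
Take an optimal full fractional linkage in each padded typical sample, and discard the paths through the new vertices. This reduces its size by only $o(pk)$. So Lemma~\ref{lemround} gives a full linkage in $\cF'$, a contradiction.

\medskip

\noindent\textbf{Case 2.} \emph{$\lambda^*\to1$.}

\smallskip

\noindent
Take a padded typical sample attaining $\lambda^*$. Take a weighting of it which attains the maximum in~\eqref{eqdual}, scaled so that $\max_id_i=1$. By richness the sample contains $\Omega(k^*)$ disjoint $i$-paths for every $i$, so the total weight is $\Omega(k^*)$. The total weight also equals $\sum_id_i/\lambda^*=\sum_id_i+o(k^*)$. Thus Lemma~\ref{lemstab} yields vertices $u,v$ for which $\sigma(u,v)$ is a split of the padded sample.

Neither $u$ nor $v$ is a new vertex, since $F^+(u)$ and $F^+(v)$ are nonempty. So this split is the restriction to the sample of the quadruple $\sigma(u,v)$ computed in $\cF'$. Conditions (S1)--(S3) only concern the sizes of sets of elements, and of sets of pairs of elements, which are determined by $u$ and $v$. As the sample is typical, $\sigma(u,v)$ is therefore a split of $\cF'$, and hence also of $\cF$. Now Lemma~\ref{lemsplit} gives a full linkage in $\cF$. This contradiction completes the proof of Theorem~\ref{thmord}. \qed

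\end{document}
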